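\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[textwidth=16.5cm,textheight=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\setlist[enumerate]{itemsep=0pt,topsep=3pt,leftmargin=*,label=(\arabic*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Cart}{\mathrm{Cart}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\HLBdl}{\mathrm{HLBdl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
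\newcommand{\sfK}{\mathsf{K}}
\newcommand{\sfQ}{\mathsf{Q}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\DS}{/\!\!/}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
\textbf{\LARGE Symmetries of Bundle Gerbes\\[3mm] from Discontinuous Frames}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let a connected Lie group $G$ act on a manifold carrying a bundle gerbe.
Bunk, M\"uller and Szabo constructed from these data a smooth 2-group extension of $G$ which acts on the gerbe and whose splittings are its equivariant structures.
We give an elementary proof of their theorem.
A choice of unit vectors in all fibres, made without regard to continuity, turns the gerbe into a principal bundle for the sheaf of arbitrary $\U(1)$-valued functions modulo smooth ones.
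The 2-group extension then becomes a quotient of an ordinary group extension, its coherence isomorphisms become identities, and its splittings are found by evaluating at points.
\end{abstract}

\tableofcontents

\section{Introduction}

The problem treated here comes from physics.
Translations act on the states of a charged particle in a magnetic field only up to gauge transformations.
In the presence of magnetic charge, where the field is described by a bundle gerbe, they even fail to associate~\cite{Jac85,BMS19}.
For a principal bundle such a failure is recorded by a group extension: the lifts of the elements of a connected Lie group $G$ to the bundle form an extension of $G$ by the gauge group, and the equivariant structures are its splittings.
Bunk, M\"uller and Szabo found the counterpart for a bundle gerbe $\Ga$.
They assembled the smooth families of 1-isomorphisms from $\Ga$ to its translates into a fibred category $\Sym_G(\Ga)$.
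Their main result~\cite[Theorem~1.1, Sections~5.4 and~5.6]{BMS21} is

\begin{theorem}\label{thm:main}
Suppose that a connected Lie group $G$ acts smoothly on a manifold $M$, and that $\Ga$ is a bundle gerbe on $M$.
\begin{enumerate}
\item $\Sym_G(\Ga)$ is a smooth 2-group, and it extends $G$ by the hermitean line bundles on $M$:
\begin{equation}\label{eq:ext}
1\longrightarrow \HLBdl^M \overset{\iota}{\longrightarrow} \Sym_G(\Ga)\overset{p}{\longrightarrow}\ul{G}\longrightarrow 1\ .
\end{equation}
This extension is not central unless $G$ acts trivially.
\item The action of $G$ on $M$ lifts to an action of $\Sym_G(\Ga)$ on $\Ga$.
\item The groupoid of $G$-equivariant structures on $\Ga$ is equivalent to the groupoid of splittings of~\eqref{eq:ext}. In particular, an equivariant structure exists precisely when the extension splits.
\end{enumerate}
\end{theorem}

The original proof works in the bicategory of bundle gerbes.
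It uses Waldorf's theorem that the 1-isomorphisms between two isomorphic gerbes form a torsor category over line bundles~\cite{Wal07}, and it obtains~(3) by gluing 1- and 2-isomorphisms over good open covers of $G$, $G^2$ and $G^3$, and over refinements of these.
Bunk and Shahbazi~\cite{BS23} later proved a broad generalisation by means of left fibrations and smooth $\infty$-groups.
For gerbes with connection, a related extension had been constructed in an $\infty$-topos by Fiorenza, Rogers and Schreiber~\cite{FRS16}.

We reduce the theorem to principal bundles instead.
Once smoothness is forgotten, bundle gerbes and their 1-isomorphisms are trivial.
All their content therefore lies in the smooth structures on trivial families of lines, and these smooth structures form a sheaf of abelian groups, namely
\[
\sfQ=\sfK/\U(1)\ ,
\]
where $\sfK$ is the sheaf of \emph{all} $\U(1)$-valued functions and $\U(1)$ is the subsheaf of smooth ones.
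In this way $\Ga$ gives a principal $\sfQ$-bundle $T\to M$.
Let $\sfE$ be the presheaf of groups of lifts of elements of $G$ to $T$.
We show

\begin{theorem}\label{thm:strict}
The sequence~\eqref{eq:ext} is equivalent to the sequence of strict smooth 2-groups
\[
1\longrightarrow \sfQ^M\DS\sfK^M\longrightarrow \sfE\DS\sfK^M\longrightarrow\ul{G}\longrightarrow 1\ .
\]
\end{theorem}

Part~(1) of Theorem~\ref{thm:main} is now the exact sequence of groups $\sfQ^M\to\sfE\to G$, part~(2) is the tautological action of $\sfE$ on $T$, and part~(3) follows from a one-line normalisation.
No coherence diagram has to be chased, and no morphisms of gerbes have to be glued.
We use only the definitions of gerbes and their morphisms, together with textbook sheaf theory.

The ingredients have a long history.
Shifting degrees with the sheaf of discontinuous sections is Godement's device~\cite{God58}, and presenting a Picard stack by a two-term complex is Deligne's~\cite{Del73}.
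The description of gerbes as obstructions to lifting principal bundles goes back to Giraud~\cite{Gir71}; it is familiar for projective unitary bundles and for $\mathrm{B}\U(1)$-bundles~\cite{Bry93,Gaj97,MS00}.
The closest precursor of $\sfE\DS\sfK^M$ is the crossed module that Nikolaus, Sachse and Wockel~\cite{NSW13} built from the automorphisms of a projective unitary bundle, following Stolz~\cite{Sto96}.
Our $\sfK$ replaces the unitary group, with the advantages that it is abelian and that its acyclicity is immediate.
What we add is the explicit dictionary of Proposition~\ref{prop:dict} and the proof that results from it.
The paper~\cite{BMS21} also constructs a parallel transport for gerbes with connection, and from it a second presentation of $\Sym_G(\Ga)$.
Those results do not enter Theorem~\ref{thm:main}, and we do not revisit them.

Section~\ref{sec:prelim} recalls the definitions.
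In Section~\ref{sec:frames} we pass from gerbes to principal $\sfQ$-bundles, and in Section~\ref{sec:ext} we prove both theorems.
Section~\ref{sec:string} contains a short application to the string group.

\section{Preliminaries on gerbes and smooth 2-groups}\label{sec:prelim}

\subsection{Sheaves and bundle gerbes}\label{sec:gerbes}

Let $\Cart$ be the category of manifolds diffeomorphic to some $\R^n$, and put $*=\R^0$.
Sheaves are taken on $\Cart$ with respect to open covers.
A manifold or diffeological space is identified with its sheaf of plots, so that smooth maps are the maps of sheaves and subductions are the locally surjective ones~\cite{BH11}.
In formulas for maps of sheaves, the variables stand for sections over an arbitrary $c\in\Cart$.
By contrast, a \emph{function} on a space always means an arbitrary map from its underlying set to $\U(1)$.

For a sheaf $\sfQ$ of abelian groups, a \emph{principal $\sfQ$-bundle} is a locally surjective map of sheaves $T\to X$ with a $\sfQ$-action that is free and transitive on the fibres.
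As usual, equivariant maps over $X$ are isomorphisms, automorphisms are maps $X\to\sfQ$, and over a manifold $X$ the isomorphism classes form the group $\rmH^1(X;\sfQ)$.

All line bundles are hermitean and all their isomorphisms are unitary.
A \emph{bundle gerbe}~\cite{Mur96} $\Ga$ on a manifold $X$ consists of a subduction $Y\to X$, a line bundle $L$ on $Y\times_XY$, and a smooth associative isomorphism
\[
\mu\colon L_{y_0,y_1}\otimes L_{y_1,y_2}\longrightarrow L_{y_0,y_2}\ .
\]
(Everything below holds equally with surjective submersions in place of subductions.)
The trivial gerbe $\Ia$ has $Y=X$ and $L=X\times\C$.
Morphisms are those of~\cite[Section~1]{Wal07}, without connections.
A \emph{1-isomorphism} $A\colon\Ga\to\Ga'$ consists of a subduction $Z\to Y\times_XY'$, written $z\mapsto(y,y')$, a line bundle $E$ on $Z$, and a smooth isomorphism
\[
\alpha\colon L_{y_0,y_1}\otimes E_{z_1}\longrightarrow E_{z_0}\otimes L'_{y'_0,y'_1}
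\]
over $Z\times_XZ$ which intertwines $\mu$ with $\mu'$.
A \emph{2-isomorphism} $A\to\tilde A$ is represented by a subduction $W\to Z\times_{Y\times_XY'}\tilde Z$ and a smooth isomorphism $\beta\colon E\to\tilde E$ over $W$ which intertwines $\alpha$ with $\tilde\alpha$ over $W\times_XW$.
Representatives that agree on a common refinement are identified.

The identity 1-isomorphism has $E=L$, and a composite $A'\circ A$ has the line bundle $E\otimes E'$ on $Z\times_{Y'}Z'$.
Call an isomorphism of lines \emph{structural} if it is built from the maps $\mu$ and $\alpha$, their inverses, and the canonical isomorphisms between tensor products of lines and their duals.
By their definitions, the maps $\alpha$ of identities and composites are structural, and so are identity 2-isomorphisms, associators and unitors.
The vertical and horizontal composites of 2-isomorphisms are $\beta'\circ\beta$ and $\beta\otimes\beta'$, up to structural isomorphisms.
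All data can be pulled back along smooth maps, and we identify iterated pullbacks in the canonical way.

\subsection{The symmetries of a gerbe}

We take the following definitions from~\cite[Section~5]{BMS21}, which builds on~\cite{SP11}.
A \emph{smooth groupoid} is a category fibred in groupoids over $\Cart$; functors, natural transformations and products are understood over $\Cart$.
A \emph{smooth 2-group} is a smooth groupoid with a product $\otimes$, a unit, an associator and unitors that obey the pentagon and triangle identities, such that $(a,b)\mapsto(a\otimes b,a)$ is an equivalence.
Morphisms of smooth 2-groups are monoidal functors.
For a manifold $X$, the smooth groupoid $\ul X$ has the smooth maps $f\colon c\to X$ as objects, and a morphism $f\to f'$ is a smooth map $\varphi$ with $f=f'\circ\varphi$.
For a Lie group, $\ul G$ is a smooth 2-group whose units are the constant maps $e_c$.

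Let $\Phi\colon G\times M\to M$, $(g,x)\mapsto gx$, be the action.
For $f\colon c\to G$ put $\Phi_f(u,x)=f(u)x$.
We write $\varphi^*$ also for the pullback along $\varphi\times1_M$.
The objects and morphisms of the three smooth groupoids in Theorem~\ref{thm:main} are as follows.
\begin{itemize}[itemsep=0pt,topsep=3pt,leftmargin=*]
\item $\HLBdl^M$ has line bundles $N$ on $c\times M$ as objects, and pairs $(\varphi,\psi\colon N\to\varphi^*N')$ as morphisms. Its product is the tensor product.
\item $\Sym_G(\Ga)$ has objects $(f\colon c\to G,\ A\colon\pr_M^*\Ga\to\Phi_f^*\Ga)$, and morphisms $(\varphi\colon f\to f',\ \psi\colon A\to\varphi^*A')$.
\item $\widehat\Ga$, the gerbe itself regarded as a smooth groupoid over $\ul M$, has objects $(x\colon c\to M,\ J\colon\Ia\to x^*\Ga)$, and morphisms $(\varphi\colon x\to x',\ \psi\colon J\to\varphi^*J')$.
\end{itemize}
By construction, $p(f,A)=f$ is a Grothendieck fibration.
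The functor $\iota$ sends $N$ to $(e_c,N\otimes 1_{\pr_M^*\Ga})$.
The product on $\Sym_G(\Ga)$ and its action on $\widehat\Ga$ are
\begin{align}
(f_1,A_1)\otimes(f_0,A_0)&=\big(f_1f_0,\ (\pr_c,\Phi_{f_0})^*A_1\circ A_0\big)\ ,\label{eq:prod}\\
(f,A)\cdot(x,J)&=\big(fx,\ (1_c,x)^*A\circ J\big)\ ,\label{eq:act}
\end{align}
with horizontal composition on morphisms, and with the associators and unitors of bundle gerbes as constraints.
That these data satisfy the axioms is part of what we prove.

The fibres of $\ul G$ are discrete, so the homotopy pullbacks in the definition of an extension~\cite[Section~5.3]{BMS21} are ordinary ones.
That definition then says that morphisms of smooth 2-groups $\mathsf A\overset{\iota}{\to}\sfH\overset{p}{\to}\ul G$ form an \emph{extension} if
\begin{enumerate}[label=(E\arabic*)]
\item $p$ is a Grothendieck fibration and is surjective on objects,
\item $\iota$ is an equivalence onto $\ker p$, the full subcategory of objects lying over the maps $e_c$, and
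\item the functor $\sfH\times\ker p\to\sfH\times_{\ul G}\sfH$, $(a,b)\mapsto(a,a\otimes b)$, is an equivalence.
\end{enumerate}
In a central extension, conjugation by any object over $*$ is isomorphic to the identity functor on the fibre of $\ker p$ over $*$.
A \emph{splitting} is a morphism of smooth 2-groups $s\colon\ul G\to\sfH$ with $p\circ s=1$, and a morphism of splittings is a monoidal natural isomorphism.

Finally, an \emph{equivariant structure}~\cite{GSW11} on $\Ga$ is a 1-isomorphism $A\colon\pr_M^*\Ga\to\Phi^*\Ga$ over $G\times M$ with a 2-isomorphism
\[
\chi\colon A_{g,g'x}\circ A_{g',x}\longrightarrow A_{gg',x}
\]
over $G^2\times M$, such that the two resulting 2-isomorphisms $A_{g,g'g''x}\circ A_{g',g''x}\circ A_{g'',x}\to A_{gg'g'',x}$ over $G^3\times M$ coincide.
Here subscripts indicate pullbacks.
A morphism of equivariant structures is a 2-isomorphism $A\to A'$ which intertwines $\chi$ with $\chi'$.

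\section{Principal bundles from bundle gerbes}\label{sec:frames}

\subsection{Frames of line bundles}

Let $\sfK(c)$ be the group of all functions on $c$, so that a map of sheaves from a diffeological space $X$ to $\sfK$ is just a function on $X$.
Let $\sfQ$ be the quotient sheaf of $\sfK$ by the smooth functions.
We write $\sfK$ multiplicatively, $\sfQ$ additively, and $[k]$ for the class of $k$.
Note that $\sfQ(*)=0$: equations in $\sfK$ can be tested at points, whereas equations in $\sfQ$ have to be tested on plots.

A \emph{frame} of a line bundle $L\to X$ is a choice of unit vector $\ell(x)\in L_x$ for every point $x$; no continuity is required.
Locally on a plot we can write $\ell=k\,s$, where $s$ is a smooth unit section and $k$ is a function.
The class $[k]$ does not depend on $s$.
These classes therefore define a map $\dv\ell\colon X\to\sfQ$, which we call the \emph{divisor} of $\ell$ by analogy with Cartier divisors.
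It is additive under tensor products and compatible with pullbacks.

\begin{lemma}\label{lem:line}
Let $X$ be a diffeological space.
\begin{enumerate}
\item Given framed line bundles $(L,\ell)$, $(L',\ell')$ and a function $h$ on $X$, the fibrewise linear map $\ell\mapsto h\,\ell'$ is smooth if and only if $\dv\ell=\dv\ell'+[h]$.
\item Every map $d\colon X\to\sfQ$ is the divisor of a framed line bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Locally on a plot write $\ell=k\,s$ and $\ell'=k's'$.
The map sends $s$ to $k^{-1}h\,k'\,s'$, so it is smooth precisely when $[k]=[k']+[h]$.

(2) Declare $(x,w)\colon c\to X\times\C$ to be a plot if $x$ is a plot and $wk$ is smooth for every local representative $k$ of $d(x)$.
Two representatives differ by a smooth factor, so this is a diffeology, and the maps $w\mapsto wk$ are local trivialisations over $x$.
The constant frame $1$ is $k$ times the smooth unit section $k^{-1}$, so its divisor is $d$.
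\end{proof}

\subsection{Frames of bundle gerbes}

\begin{definition}
A \emph{frame} of a bundle gerbe is a frame $\ell$ of $L$ with $\mu(\ell\otimes\ell)=\ell$.
A \emph{frame} of a 1-isomorphism between framed gerbes is a frame $\epsilon$ of $E$ with $\alpha(\ell\otimes\epsilon)=\epsilon\otimes\ell'$.
We do not ask 2-isomorphisms to respect frames.
\end{definition}

Since $\mu$ and $\alpha$ preserve frames, so do all structural isomorphisms.
In particular, identities and composites inherit the frames $\ell$ and $\epsilon\otimes\epsilon'$.
Frames can also be pulled back.

\begin{lemma}\label{lem:exist}
Every bundle gerbe, and every 1-isomorphism between framed gerbes, has a frame.
\end{lemma}

\begin{proof}
Choose a point $y_x$ in each fibre of $Y\to X$, and a unit vector $v(y)\in L_{y,y_x}$ for each $y$ in that fibre.
Define $\ell$ by $\mu(\ell(y_0,y_1)\otimes v(y_1))=v(y_0)$.
Associativity of $\mu$ gives $\mu(\ell\otimes\ell)=\ell$.

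For a 1-isomorphism, start from any frame $\epsilon_0$ of $E$ and write $\alpha(\ell\otimes\epsilon_0(z_1))=b(z_0,z_1)\,\epsilon_0(z_0)\otimes\ell'$.
As $\alpha$ intertwines $\mu$ with $\mu'$, we have $b(z_0,z_1)\,b(z_1,z_2)=b(z_0,z_2)$.
Choose a point $z_x$ in each fibre of $Z\to X$, and take $\epsilon(z)=b(z,z_x)\,\epsilon_0(z)$.
\end{proof}

Let $\Ga$ be a framed gerbe on $X$, and put $q=\dv\ell$.
By Lemma~\ref{lem:line}(1), the smoothness of $\mu$ says that $q(y_0,y_1)+q(y_1,y_2)=q(y_0,y_2)$.
Let $T\to X$ be the principal $\sfQ$-bundle with this transition function, that is, the quotient sheaf of $Y\times\sfQ$ by $(y_0,r)\sim(y_1,r+q(y_0,y_1))$.
Writing $\tau(y)$ for the class of $(y,0)$, we have
\begin{equation}\label{eq:tau}
\tau(y_0)=\tau(y_1)+q(y_0,y_1)\ .
\end{equation}
The construction commutes with pullbacks, and it sends $\Ia$, with the frame $1$, to $X\times\sfQ$.

\begin{proposition}\label{prop:dict}
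Let $\Ga$ and $\Ga'$ be framed gerbes on $X$, with principal $\sfQ$-bundles $T$ and $T'$.
\begin{enumerate}
\item A framed 1-isomorphism $A\colon\Ga\to\Ga'$ determines an isomorphism $F_A\colon T\to T'$, and every isomorphism $T\to T'$ is of this form.
\item The 2-isomorphisms $A\to\tilde A$ correspond bijectively to the functions $h$ on $X$ with $F_A=F_{\tilde A}+[h]$. We call $h$ the \emph{phase} of the 2-isomorphism.
\item The assignment $A\mapsto F_A$ preserves identities, composites and pullbacks. Phases are compatible with pullbacks and multiply under both compositions. Structural 2-isomorphisms have phase~$1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $a=\dv\epsilon$.
By Lemma~\ref{lem:line}(1), the smoothness of $\alpha$ is the equation
\begin{equation}\label{eq:a}
q(y_0,y_1)+a(z_1)=a(z_0)+q'(y_0',y_1')
\end{equation}
on $Z\times_XZ$.
In view of~\eqref{eq:tau}, this is exactly the condition for
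\begin{equation}\label{eq:FA}
F_A(\tau(y))=\tau'(y')+a(z)
\end{equation}
to prescribe the same equivariant map at $z_0$ as at $z_1$.
Since $Z\to X$ is locally surjective, \eqref{eq:FA} defines $F_A$.
Conversely, an isomorphism $T\to T'$ determines through~\eqref{eq:FA} a map $a$ on $Z=Y\times_XY'$ which satisfies~\eqref{eq:a}.
By Lemma~\ref{lem:line}(2) it is the divisor of some $(E,\epsilon)$.
Set $\alpha(\ell\otimes\epsilon)=\epsilon\otimes\ell'$.
This map is smooth by~\eqref{eq:a}, and it intertwines $\mu$ with $\mu'$ because all three preserve frames.

(2) A fibrewise unitary map over $W$ has the form $\beta(\epsilon)=h\,\tilde\epsilon$ for a function $h$ on $W$.
It intertwines $\alpha$ with $\tilde\alpha$ if and only if $h(w_0)=h(w_1)$ on $W\times_XW$, that is, if and only if $h$ is a function on $X$.
By Lemma~\ref{lem:line}(1) it is smooth if and only if $a=\tilde a+[h]$ on $W$, which by~\eqref{eq:FA} means $F_A=F_{\tilde A}+[h]$.
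Thus every such $h$ occurs, for instance on $W=Z\times_{Y\times_XY'}\tilde Z$, and two representatives agree on a common refinement precisely when they have the same $h$.

(3) The identity has $a=q$, so it induces $1_T$ by~\eqref{eq:tau}.
A composite has divisor $a+a'$, so it induces $F_{A'}\circ F_A$ by~\eqref{eq:FA}.
Divisors and frames pull back.
Finally, structural isomorphisms preserve frames, whereas $\beta'\circ\beta$ and $\beta\otimes\beta'$ multiply them by $hh'$.
\end{proof}

\section{2-group extensions from principal bundles}\label{sec:ext}

Let $G$, $M$ and $\Ga$ be as in Theorem~\ref{thm:main}.
Fix a frame of $\Ga$, and let $T\to M$ be the associated principal $\sfQ$-bundle.
In formulas, $x$ denotes the image in $M$ of a section $t$ of $T$.

\subsection{The group of lifts}

For $c\in\Cart$, let $\sfK^M(c)$ and $\sfQ^M(c)$ be the groups of maps from $c\times M$ to $\sfK$ and to $\sfQ$.
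Let $\sfE(c)$ be the set of pairs $(f,F)$, where $f\colon c\to G$ is smooth and $F\colon c\times T\to T$ is a $\sfQ$-equivariant map covering $\Phi_f$.
Equivalently, $F$ is an isomorphism $\pr_M^*T\to\Phi_f^*T$, so that $(u,t)\mapsto(u,F(u,t))$ is an automorphism of $c\times T$.
Composition makes $\sfE$ a presheaf of groups:
\[
(f_1,F_1)\,(f_0,F_0)=(f_1f_0,\,F_1F_0)\ ,\qquad (F_1F_0)(u,t)=F_1\big(u,F_0(u,t)\big)\ .
\]

\begin{proposition}\label{prop:exact}
For every $c\in\Cart$, the sequence of groups
$1\to\sfQ^M(c)\to\sfE(c)\to G(c)\to1$ is exact.
\end{proposition}

\begin{proof}
The kernel is the automorphism group of $\pr_M^*T$, which is $\sfQ^M(c)$.
On a manifold $X$ the sheaf $\sfK$ is flabby and the sheaf of smooth real functions is fine.
The definition of $\sfQ$ and the exponential sequence therefore give isomorphisms
\begin{equation}\label{eq:H3}
\rmH^1(X;\sfQ)\cong\rmH^2(X;\U(1))\cong\rmH^3(X;\Z)\ ,
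\end{equation}
natural in $X$.
As $c$ is contractible and $G$ is connected, $\Phi_f$ is homotopic to $\pr_M$ for every $f\in G(c)$.
Hence $\pr_M^*T\cong\Phi_f^*T$, and $f$ has a lift.
\end{proof}

\subsection{The strict model}

Suppose that a presheaf $\mathsf N$ of abelian groups acts on a presheaf $P$, written $a\mapsto a+[h]$.
We denote by $P\DS\mathsf N$ the smooth groupoid obtained from the action groupoids.
Its objects over $c$ are the elements $a\in P(c)$.
A morphism $a\to a'$ is a pair $(\varphi\colon c\to c',\,h\in\mathsf N(c))$ with $a=\varphi^*a'+[h]$, and composition is
\[
(\varphi',h')\circ(\varphi,h)=(\varphi'\circ\varphi,\ \varphi^*h'\cdot h)\ .
\]
We again call $h$ the phase.
Through the $\sfQ$-action we obtain $\sfQ^M\DS\sfK^M$, $T\DS\sfK$ and
\[
\sfS=\sfE\DS\sfK^M\ ,\qquad\text{where}\quad (F+[h])(u,t)=F(u,t)+[h](u,x)\ .
\]

Multiply the objects of $\sfS$ in $\sfE$.
For morphisms $(\varphi,h_i)$ with sources $(f_i,F_i)$, put
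\begin{equation}\label{eq:tensor}
(\varphi,h_1)\otimes(\varphi,h_0)=(\varphi,h)\ ,\qquad h(u,x)=h_1\big(u,f_0(u)x\big)\,h_0(u,x)\ .
\end{equation}
This is a morphism between the products, because equivariance gives $(F_1+[h_1])(F_0+[h_0])=F_1F_0+[h]$.
It is functorial since $\U(1)$ is abelian, and it is strictly associative and unital since $\Phi$ is an action.
The $\otimes$-inverse of a morphism $(\varphi,h)$ with source $(f,F)$ has phase $h(u,f(u)^{-1}x)^{-1}$.
Thus $\sfS$ is a strict smooth 2-group.
The projection $\sfS\to\ul G$ is a strict homomorphism, and by Proposition~\ref{prop:exact} its kernel is $\sfQ^M\DS\sfK^M$.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Let $\Sym^{\mathrm{fr}}$ be the category whose objects are those of $\Sym_G(\Ga)$ together with a frame, and whose morphisms are those of the underlying objects.
Products and units inherit frames.
There are functors over $\ul G$,
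\[
\Sym_G(\Ga)\longleftarrow\Sym^{\mathrm{fr}}\longrightarrow\sfS\ .
\]
The first forgets frames; the second sends $A$ to $F_A$ and a 2-isomorphism to its phase.
By Lemma~\ref{lem:exist} and Proposition~\ref{prop:dict}(1,2), both are fully faithful and surjective on objects.
The first preserves all the monoidal data.
By Proposition~\ref{prop:dict}(3), the second takes~\eqref{eq:prod} to the product of $\sfS$, units to units, and associators and unitors to identities.
Functoriality of $\otimes$, naturality of the constraints, and the pentagon and triangle identities in $\Sym_G(\Ga)$ are therefore equations between phases which hold in $\sfS$.
Likewise $(a,b)\mapsto(a\otimes b,a)$ is an equivalence, since it is one for $\sfS$.
So $\Sym_G(\Ga)$ is a smooth 2-group, equivalent to $\sfS$ over $\ul G$.

In the same way, Lemma~\ref{lem:line} gives $\HLBdl^M\simeq\sfQ^M\DS\sfK^M$.
If $N$ has a frame $\nu$, then $\iota(N)$ has the frame $\nu\otimes\ell$, and by~\eqref{eq:FA} it induces $t\mapsto t+\dv\nu$.
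Moreover $\iota$ preserves phases, and its monoidal constraints are structural.
Hence $\iota$ is a morphism of smooth 2-groups, and it corresponds to the inclusion of $\sfQ^M\DS\sfK^M$ into $\sfS$.
\end{proof}

\subsection{The extension and its action}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(1)]
The functor $p$ is a fibration by construction, and it is surjective on objects by Propositions~\ref{prop:exact} and~\ref{prop:dict}(1).
This is (E1).
The other two conditions can be checked in $\sfS$.
There $\iota$ is the inclusion of the kernel, and the functor in (E3) has the strict inverse $(a,a')\mapsto(a,a^{-1}\otimes a')$.

The automorphisms of the unit over $*$ are the functions $h$ on $M$ with $[h]=0$, that is, the smooth ones.
By~\eqref{eq:tensor}, conjugation by a lift of $g\in G$ sends $h$ to $h\circ\Phi_g^{-1}$.
If conjugation is isomorphic to the identity functor, it acts trivially on this abelian group.
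Smooth functions separate points, so a central extension forces $\Phi_g=1_M$ for all $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(2)]
An isomorphism $c\times\sfQ\to x^*T$ is a section $t\in T(c)$ over $x$.
Lemma~\ref{lem:exist} and Proposition~\ref{prop:dict} thus give an equivalence $\widehat\Ga\simeq T\DS\sfK$ over $\ul M$, as above.
It takes~\eqref{eq:act} to the evaluation
\[
(f,F)\cdot t=F(1_c,t)\ ,\qquad(\varphi,h)\cdot(\varphi,k)=\big(\varphi,\ u\mapsto h(u,x(u))\,k(u)\big)\ .
\]
Comparing with the product of $\sfS$, we see that this is a strict action, and $(f,F)\cdot t$ lies over $fx$.
The constraints of~\eqref{eq:act} are structural, so they have phase $1$ and are coherent.
\end{proof}

\subsection{Equivariant structures and splittings}

We compare both sides of Theorem~\ref{thm:main}(3) with one groupoid.

\begin{definition}
A \emph{projective lift} of $\Phi$ is a $\sfQ$-equivariant map $F\colon G\times T\to T$ covering $\Phi$, together with a function $\chi$ on $G^2\times M$, such that
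\begin{align}
F\big(g,F(g',t)\big)&=F(gg',t)+[\chi](g,g',x)\ ,\label{eq:P1}\\
\chi(g,g',g''x)\,\chi(gg',g'',x)&=\chi(g',g'',x)\,\chi(g,g'g'',x)\ .\label{eq:P2}
\end{align}
A morphism $(F,\chi)\to(F',\chi')$ is a function $\vartheta$ on $G\times M$ with
\begin{equation}\label{eq:P3}
F=F'+[\vartheta]\ ,\qquad
\vartheta(gg',x)\,\chi(g,g',x)=\chi'(g,g',x)\,\vartheta(g,g'x)\,\vartheta(g',x)\ .
\end{equation}
\end{definition}

A section $s$ of $\sfS\to\ul G$, not necessarily monoidal, assigns a lift $F_f$ to each $f\colon c\to G$ and a phase $h_\varphi$ to each morphism $\varphi\colon f\to f'$.
We call $s$ \emph{normalised} if all $h_\varphi$ equal $1$.
The next lemma takes the place of gluing.

\begin{lemma}\label{lem:normal}
Every section of $\sfS\to\ul G$ is isomorphic to a normalised one.
\end{lemma}

\begin{proof}
A point $u\in c$ is a morphism $f(u)\to f$ in $\ul G$.
Let $k_f(u,-)$ be the phase that $s$ assigns to it; this defines a function $k_f$ on $c\times M$.
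Functoriality of $s$ on the composites $f(u)\to f\to f'$ says that
\[
\varphi^*k_{f'}=h_\varphi\,k_f\ .
\]
Since $F_f=\varphi^*F_{f'}+[h_\varphi]$, the lifts $F_f+[k_f]$ are strictly compatible with pullbacks.
They form a normalised section, and by the same equation the $k_f$ are a natural isomorphism from it to $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(3)]
Apply Lemma~\ref{lem:exist} and Proposition~\ref{prop:dict} on the manifolds $G^n\times M$ for $n=1,2,3$.
They turn the definition of equivariant structures and their morphisms into~\eqref{eq:P1}--\eqref{eq:P3}, term by term.
So the groupoid of equivariant structures is equivalent to that of projective lifts.

By Theorem~\ref{thm:strict} we may compute splittings in $\sfS$.
Monoidal structures transport along natural isomorphisms, so by Lemma~\ref{lem:normal} we may restrict to splittings whose underlying section is normalised.
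Such a section is a family of lifts $F_f$ natural in $f$.
This is the same as one equivariant map $F\colon G\times T\to T$ covering $\Phi$, via $F(f,t)=F_f(1_c,t)$.

Next, consider two functors $\ul X\to\sfS$ all of whose phases are $1$.
A natural transformation $\theta$ between them satisfies $\theta_{v\circ\varphi}=\varphi^*\theta_v$ for $v\colon c\to X$.
Taking $\varphi$ to be a point, we find $\theta_v(u,x)=\theta(v(u),x)$ for a unique function $\theta$ on $X\times M$; conversely, any such function gives a natural family of phases.
For $X=G^2$, this shows that a constraint $s(f)\otimes s(f')\to s(ff')$ is a function $\chi$ satisfying~\eqref{eq:P1}.
By~\eqref{eq:tensor}, its associativity is~\eqref{eq:P2}.
For $X=G$, it shows that a natural isomorphism compatible with these constraints is a function $\vartheta$ satisfying~\eqref{eq:P3}.

The unit constraint $s(e)\to1$ adds nothing.
If $\eta$ is its phase, the unit axioms read $\chi(g,e,x)=\eta(x)$ and $\chi(e,g,x)=\eta(gx)$.
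They force $\eta(x)=\chi(e,e,x)$, and they then follow from~\eqref{eq:P2}.
Setting $g=g'=e$ in~\eqref{eq:P1} and~\eqref{eq:P3} shows that this $\eta$ is a morphism $s(e)\to1$ and that every $\vartheta$ respects it.
Hence the groupoid of splittings is also equivalent to that of projective lifts.
\end{proof}

The resulting equivalence sends $(A,\chi)$ to the splitting $f\mapsto(f,(f\times1_M)^*A)$, as in~\cite[Section~5.6]{BMS21}.

\section{Application: The string group}\label{sec:string}

Let $G$ be compact, simple and simply connected, acting on $M=G$ by left multiplication.
Let $H$ be the diffeological group of smooth maps $G\to\U(1)$, and let $\mathsf BH=*\DS H$.
For a gerbe whose Dixmier--Douady class generates $\rmH^3(G;\Z)$, the following are the properties by which $\Sym_G(\Ga)$ is recognised as a string 2-group model in~\cite[Section~8]{BMS21}; see~\cite{Bun20} for a homotopy-theoretic treatment.
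As in~\cite{Sto96,NSW13}, the proof evaluates symmetries at one point of the bundle.

\begin{corollary}
There is an equivalence $\HLBdl^G\simeq\mathsf BH$.
Evaluation $\ev_e\colon H\to\U(1)$ is a smooth homotopy equivalence and induces an isomorphism $\rmH^2(G;H)\cong\rmH^3(G;\Z)$.
Up to sign, this isomorphism takes the \v{C}ech class of $\Sym_G(\Ga)\to\ul G$ to the Dixmier--Douady class of $\Ga$.
\end{corollary}

\begin{proof}
Since $\rmH^2(G;\Z)=0$, all line bundles on $c\times G$ are trivial.
So $\sfK^G(c)\to\sfQ^G(c)$ is surjective with kernel $H(c)$, which gives the first claim.
Since $c\times G$ is simply connected, $(z,v)\mapsto z\exp(2\pi\mathrm{i}\,v)$ identifies $H$ with $\U(1)\times V$, where $V$ is the space of smooth real functions on $G$ vanishing at $e$.
The vector space $V$ is smoothly contractible and its sheaf of plots is fine, which gives the second claim.

Choose a good open cover $\{U_i\}$ of $G$, lifts $F_i$ of the inclusions $U_i\to G$, and functions $h_{ij}$ on $U_{ij}\times G$ with $F_i=F_j+[h_{ij}]$.
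Up to sign, the \v{C}ech class is represented by $h_{ij}h_{jk}h_{ik}^{-1}\in H(U_{ijk})$.
Let $t_0$ be a point of $T$ over $e$.
The maps $F_i(-,t_0)$ are local sections of $T$ with transition functions $[h_{ij}(-,e)]$.
Thus $\ev_e$ takes the class to the image of $[T]$ under~\eqref{eq:H3}.
To identify this image, take local sections $y_i$ of $Y$ and write $\ell(y_i,y_j)=k_{ij}s_{ij}$ with $s_{ij}$ smooth.
Then $T$ has transition functions $[k_{ij}]$, while
\[
\mu(s_{ij}\otimes s_{jk})=(k_{ij}k_{jk}k_{ik}^{-1})^{-1}\,s_{ik}\ .
\]
The factor on the right is the Dixmier--Douady cocycle.
\end{proof}

\begin{thebibliography}{BMS21}
\small

\bibitem[BH11]{BH11}
J.\,C.~Baez and A.\,E.~Hoffnung.
Convenient categories of smooth spaces.
\emph{Trans. Amer. Math. Soc.}, 363:5789--5825, 2011.

\bibitem[Bry93]{Bry93}
J.-L.~Brylinski.
\emph{Loop Spaces, Characteristic Classes and Geometric Quantization}.
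Birkh\"auser, 1993.

\bibitem[Bun20]{Bun20}
S.~Bunk.
Principal $\infty$-bundles and smooth string group models.
arXiv:2008.12263.

\bibitem[BMS19]{BMS19}
S.~Bunk, L.~M\"uller, and R.\,J.~Szabo.
Geometry and 2-Hilbert space for nonassociative magnetic translations.
\emph{Lett. Math. Phys.}, 109:1827--1866, 2019.

\bibitem[BMS21]{BMS21}
S.~Bunk, L.~M\"uller, and R.\,J.~Szabo.
Smooth 2-group extensions and symmetries of bundle gerbes.
\emph{Comm. Math. Phys.}, 384:1829--1911, 2021. arXiv:2004.13395.

\bibitem[BS23]{BS23}
S.~Bunk and C.\,S.~Shahbazi.
Higher geometric structures on manifolds and the gauge theory of Deligne cohomology.
arXiv:2304.06633.

\bibitem[Del73]{Del73}
P.~Deligne.
La formule de dualit\'e globale.
SGA~4, Expos\'e~XVIII, Lecture Notes in Mathematics 305. Springer, 1973.

\bibitem[FRS16]{FRS16}
D.~Fiorenza, C.\,L.~Rogers, and U.~Schreiber.
Higher $\U(1)$-gerbe connections in geometric prequantization.
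\emph{Rev. Math. Phys.}, 28:1650012, 2016.

\bibitem[Gaj97]{Gaj97}
P.~Gajer.
Geometry of Deligne cohomology.
\emph{Invent. Math.}, 127:155--207, 1997.

\bibitem[GSW11]{GSW11}
K.~Gaw\c{e}dzki, R.~Suszek, and K.~Waldorf.
Global gauge anomalies in two-dimensional bosonic sigma models.
\emph{Comm. Math. Phys.}, 302:513--580, 2011.

\bibitem[Gir71]{Gir71}
J.~Giraud.
\emph{Cohomologie non ab\'elienne}.
Springer, 1971.

\bibitem[God58]{God58}
R.~Godement.
\emph{Topologie alg\'ebrique et th\'eorie des faisceaux}.
Hermann, 1958.

\bibitem[Jac85]{Jac85}
R.~Jackiw.
3-cocycle in mathematics and physics.
\emph{Phys. Rev. Lett.}, 54:159--162, 1985.

\bibitem[Mur96]{Mur96}
M.\,K.~Murray.
Bundle gerbes.
\emph{J. London Math. Soc.}, 54:403--416, 1996.

\bibitem[MS00]{MS00}
M.\,K.~Murray and D.~Stevenson.
Bundle gerbes: stable isomorphism and local theory.
\emph{J. London Math. Soc.}, 62:925--937, 2000.

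\bibitem[NSW13]{NSW13}
T.~Nikolaus, C.~Sachse, and C.~Wockel.
A smooth model for the string group.
\emph{Int. Math. Res. Not.}, 16:3678--3721, 2013.

\bibitem[SP11]{SP11}
C.\,J.~Schommer-Pries.
Central extensions of smooth 2-groups and a finite-dimensional string 2-group.
\emph{Geom. Topol.}, 15:609--676, 2011.

\bibitem[Sto96]{Sto96}
S.~Stolz.
A conjecture concerning positive Ricci curvature and the Witten genus.
\emph{Math. Ann.}, 304:785--800, 1996.

\bibitem[Wal07]{Wal07}
K.~Waldorf.
More morphisms between bundle gerbes.
\emph{Theory Appl. Categ.}, 18:240--273, 2007.

\end{thebibliography}

\end{document}
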